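\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\T}{^{\top}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\title{Global State Estimation for Attitude and Inertial Navigation Systems With Scalar Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the attitude of a rigid body, alone or together with its position and velocity, from scalar measurements. Available observers for this problem are local, are tied to special sensor arrangements, or need more excitation than observability requires. We remove these restrictions with a hybrid observer that propagates the first and second moments of the rotation matrix. It is globally exponentially convergent and input-to-state stable along every uniformly observable trajectory, and no observer can have this property under a weaker condition. Each attitude update is a gradient step followed by a convex projection. The projection has a closed form when the system is uniformly observable along all of its trajectories. We also show that five is the least number of fixed scalar sensors that can determine every attitude. Four generic sensors determine almost every attitude, while three determine none in a way that is stable under noise.
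\end{abstract}

\noindent\textbf{Keywords:} Attitude estimation, inertial navigation, scalar measurements, hybrid observers, uniform observability.

\section{Introduction}

This work deals with the global estimation of the attitude $R\in SO(3)$ from a gyroscope and from scalar quantities such as $b\T Ra$, where $a$ is a body-frame direction and $b$ is an inertial one. Such data come from coarse Sun sensors, Doppler beams, Pitot tubes, and vector sensors with failed channels. For complete vector measurements the theory is mature. Complementary filters are almost globally convergent \citep{mahony2008,trumpf2012}, and necessary and sufficient conditions for distinguishability are known \citep{yi2022}. For inertial navigation, invariant Kalman filters are locally stable \citep{barrau2017}, and almost global observers exist for particular sensors \citep{wang2022,vangoor2023}.

For scalar measurements, three kinds of results are available. \citet{alnahhal2025} embed $SO(3)$ in $\R^9$ and obtain a globally convergent Kalman filter. It requires the embedded linear system to be observable, which is much more than observability of the attitude. \citet{melis2026a} work on $SO(3)$, include a gyro bias, and need only observability of the linearization. Their result is local, and they leave a larger domain of convergence and a constant-gain design as future work. \citet{melis2026b} give a constant-gain filter that is almost globally stable when at least three inertial vectors are measured along common body axes. For two scalar measurements, their guarantee covers a region of initial errors below $90^\circ$. The same trade-off occurs in navigation, where linear embeddings give global or almost global convergence under stricter observability conditions \citep{liu2025,berkane2026}.

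These works leave open which condition is really needed for global convergence, and how to attain it without a nonconvex search over $SO(3)$. We answer both questions for unbiased gyroscopes. The observer proposed here converges from every initial guess, exponentially and with a linear gain from the disturbances, along every uniformly observable trajectory (Theorem~\ref{thm:main}). This condition is necessary for any observer (Theorem~\ref{thm:nec}). Unlike the designs above, ours is at once global, free of restrictions on the sensor arrangement, and free of any additional excitation requirement. The measurements may be intermittent, and no Riccati equation is needed for the attitude. We also find the exact number of fixed sensors required (Theorem~\ref{thm:count}). An attitude Gramian of rank five can suffice, where the embedding in $\R^9$ needs rank nine.

The design rests on multiplying each measurement equation by the entries of $R$. The products are linear in the second moments of $R$, and these moments obey linear dynamics. Moment lifts and their semidefinite relaxations have been used for filtering \citep{teng2024} and for rotation estimation, where they are not tight in general \citep{brynte2022}. We prove that, on $SO(3)$, the lift of degree two loses no observability.

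Section~\ref{sec:prelim} sets up the lift and the model. The observer and its properties are given in Section~\ref{sec:obs}, and minimal sensor configurations in Section~\ref{sec:count}. The proofs are collected in the Appendix.

\section{Preliminary Material}\label{sec:prelim}

\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Frobenius norm, and $e_1,e_2,e_3$ for the standard basis of $\R^3$. The matrix $a^\times$ satisfies $a^\times b=a\times b$. The operator $\vect$ stacks columns, and $r=\vect R$, $r'=\vect R'$, $\hat r=\vect\hat R$ throughout. The rotation angle $\vartheta(R,R')\in[0,\pi]$ of $R'R\T$ is a bi-invariant distance on $SO(3)$, and $|r-r'|=2\sqrt2\sin(\vartheta/2)$. For $Q\in SO(3)$, $\Log Q$ is any vector of least norm with $\exp((\Log Q)^\times)=Q$. For $q=(s,w)\in\R\times\R^3$, let
\[
\cR(q)=(s^2-w\T w)I_3+2ww\T+2sw^\times .
\]
On unit vectors, $\cR$ induces a diffeomorphism from $\R P^3$ onto $SO(3)$.

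A matrix $Qa^\times$ with $Q\in SO(3)$ and $a\in\R^3$ is called \emph{essential}. For a unit vector $a$, one has
\begin{equation}\label{eq:ess}
Q\exp(\tfrac{\vartheta}{2}a^\times)-Q\exp(-\tfrac{\vartheta}{2}a^\times)=2\sin(\tfrac{\vartheta}{2})\,Qa^\times .
\end{equation}
Hence the essential matrices are exactly the multiples of differences of two rotations. They are also exactly the tangent vectors of $SO(3)$.

\subsection{Quadratic Lift of the Rotation Group}

Define
\[
\phi(R)=\begin{bmatrix}1\\ r\end{bmatrix}\in\R^{10},\qquad \Lambda(R)=\phi(R)\phi(R)\T .
\]
Let $\cA$ be the affine hull of $\Lambda(SO(3))$, and let $\cV$ be the linear space parallel to it. The entries of $\Lambda(\cR(q))$ span the $35$-dimensional space of quartic forms on the unit sphere of $\R^4$, so $\dim\cV=34$. We use the two compact convex sets
\[
\cK_+=\{\Lambda\in\cA:\Lambda\succeq0\},\qquad \cK_0=\{\Lambda\in\cA:\|\Lambda\|\le4\}.
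\]
Every element of $\cA$ has trace $4$, so $\Lambda(SO(3))\subset\cK_+\subset\cK_0$. Let $\Pi_\cK$ denote the nearest-point projection of $\R^{10\times10}$ onto $\cK$.

Computing $\Pi_{\cK_+}$ is a semidefinite program with one $10\times10$ constraint. The projection onto $\cK_0$ is explicit. The Haar mean $\bar\Lambda=\diag(1,I_9/3)$ of $\Lambda(R)$ belongs to $\cA$, is orthogonal to $\cV$, and has squared norm $2$. Thus, if $Y$ is the orthogonal projection of $X$ onto $\cV$, then
\[
\Pi_{\cK_0}(X)=\bar\Lambda+\frac{Y}{\max\{1,\|Y\|/\sqrt{14}\}} .
\]

We say that a $9\times9$ matrix $W\succeq0$ \emph{separates $R$ with margin $\mu>0$} if
\begin{equation}\label{eq:sep}
(r'-r)\T W(r'-r)\ge\mu|r'-r|^2\qquad\text{for all }R'\in SO(3).
\end{equation}
The following lemma is the basis of the design.

\begin{lem}\label{lem:bound}
For all $\mu,\bar\mu>0$ there is $c_*>0$ with the following property. Let $0\preceq W\preceq\bar\mu I_9$ and $R\in SO(3)$. Then
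\begin{equation}\label{eq:bound}
\big\|W^{1/2}\begin{bmatrix}-r&I_9\end{bmatrix}U\big\|\ge c_*\|U\|
\end{equation}
holds in each of these cases:
\begin{itemize}
\item[(i)] $W$ separates $R$ with margin $\mu$, and $U\in\cK_+-\Lambda(R)$;
\item[(ii)] $W$ separates every rotation with margin $\mu$, and $U\in\cV$.
\end{itemize}
\end{lem}
\begin{proof} See Appendix~\ref{app:lift}. \end{proof}

\subsection{Kinematics and Measurements}

Consider the system
\begin{align}
\dot R&=R(\omega+d_\omega)^\times,\label{eq:R}\\
\dot\xi&=F(t)\xi+G(t)r+u+d_\xi,\label{eq:xi}\\
y_j&=C_j\xi(t_j)+D_jr(t_j)+d_j,\qquad j=0,1,2,\dots\label{eq:y}
\end{align}
with $\xi\in\R^k$ and $y_j\in\R^m$. The signals $\omega,u,F,G,C_j,D_j$ are known. The disturbances $d_\omega,d_\xi,d_j$ are unknown and locally bounded. A sensor that is silent at $t_j$ contributes a zero row. The state is $x=(\xi,r)$, and a solution with zero disturbances is called \emph{nominal}. Along nominal solutions, $\dot r=\Omega r$ with the skew-symmetric matrix $\Omega=-\omega^\times\otimes I_3$. Let $\Psi(t,s)$ and $\Phi(t,s)$ be the transition matrices of $\Omega$ and $F$.

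\begin{assum}\label{as:1}
There are constants $0<T_m\le T_M$ such that $t_{j+1}-t_j\in[T_m,T_M]$ for every $j$.
\end{assum}

\begin{assum}\label{as:2}
The signals are measurable, $\omega$ and $u$ are locally bounded, and $F,G,C_j,D_j$ are bounded. There are $c_F,\nu\ge0$ such that $\|\Phi(s,t)\|\le c_F(1+t-s)^\nu$ whenever $s\le t$.
\end{assum}

The last condition excludes exponentially decaying modes, which would not need to be observed. When the inertial measurements are bounded, Assumption~\ref{as:2} holds in the three cases below. Here $p$ is the position, $v$ the velocity, $g$ the gravity vector and $a_m$ the accelerometer reading.
\begin{itemize}
\item \emph{Attitude estimation.} There is no $\xi$. A measurement $b\T Ra$ gives the row $(a\otimes b)\T$ of $D_j$.
\item \emph{Inertial-frame aiding.} Take $\xi=(p,v)$, with $\dot p=v$ and $\dot v=g+Ra_m$. Admissible outputs include $b\T Ra$, $b\T v$ and $b\T(p+Ra)$. These describe altimeters, GNSS components with lever arms, and point-to-plane lidar returns.
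\item \emph{Body-frame aiding.} Take $\xi=(\xi_1,\xi_2)=(R\T p,R\T v)$, with $\dot\xi_1=-\omega^\times\xi_1+\xi_2$ and $\dot\xi_2=-\omega^\times\xi_2+R\T g+a_m$. Admissible outputs include $b\T Ra$, $a\T R\T v$ and components $a\T R\T(p_i-p)$ of known landmarks $p_i$. In this case $d_\xi$ contains the terms $-d_\omega\times\xi_i$.
\end{itemize}

\begin{defn}\label{def:obs}
An attitude $R$ is \emph{$(n,\mu)$-observable at $t_j$} if
\begin{equation}\label{eq:obs}
\sum_{i=j}^{j+n-1}|y_i'-y_i|^2\ge\mu\,|x'(t_j)-x(t_j)|^2
\end{equation}
for any two nominal solutions $x,x'$, with outputs $y,y'$, such that $x$ has attitude $R$ at $t_j$. A solution of \eqref{eq:R}--\eqref{eq:y}, nominal or not, is \emph{uniformly observable} if there are $n\ge1$ and $\mu>0$ such that $R(t_j)$ is $(n,\mu)$-observable at $t_j$ for every $j$. The \emph{system} is uniformly observable if the same $n$ and $\mu$ work for all attitudes and all $j$.
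\end{defn}

Our goal is an observer that converges globally under this condition alone.

\section{Hybrid Observer Design}\label{sec:obs}

\subsection{Observer and error dynamics}

The observer is a cascade of three stages. The first uses $(z,Z,S)\in\R^k\times\R^{k\times9}\times\R^{k\times k}$ to express $\xi$ as an affine function $z+Zr$ of the unknown attitude. This is the filtered-regressor construction of two-stage and adaptive observers \citep{friedland1969,zhang2002}. The second stage estimates $\Lambda(R)$ by a matrix $\hat\Lambda\in\cK$, where $\cK$ is $\cK_+$ or $\cK_0$. The third produces $\hat R\in SO(3)$. It holds a correction $\eta\in\R^3$ constant between samples, a device from \citet{wang2020} that keeps $\hat R$ continuous in time.

Let $\theta>0$ and $\bar\Omega=\diag(0,\Omega)$. The observer is
\begin{equation}\label{eq:observer}
\underbrace{\begin{aligned}
\dot z&=Fz+u\\
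\dot Z&=FZ+G-Z\Omega\\
\dot S&=-\theta S-F\T S-SF\\
\dot{\hat\Lambda}&=\bar\Omega\hat\Lambda-\hat\Lambda\bar\Omega\\
\dot{\hat R}&=\hat R\omega^\times+\eta^\times\hat R\\
\dot\eta&=0
\end{aligned}}_{t\in(t_j,t_{j+1})}
\qquad\qquad
\underbrace{\begin{aligned}
z^+&=z+K_j\bar y_j\\
Z^+&=Z-K_jH_j\\
S^+&=S+C_j\T C_j\\
\hat\Lambda^+&=\Pi_\cK\big(\hat\Lambda-M(N_j)\hat\Lambda\big)\\
\hat R^+&=\hat R\\
\eta^+&=T_M^{-1}\Log(R^\natural\hat R\T)
\end{aligned}}_{t=t_j}
\end{equation}
where
\begin{gather*}
\bar y_j=y_j-C_jz,\qquad H_j=C_jZ+D_j,\qquad K_j=(S+C_j\T C_j)^{-1}C_j\T,\\
N_j=\begin{bmatrix}-\bar y_j&H_j\end{bmatrix},\qquad M(N)=\frac{N\T N}{1+\|N\|^2}.
\end{gather*}
The matrix $R^\natural$ is any rotation nearest to the $3\times3$ matrix stored in the last nine entries of the first column of $\hat\Lambda^+$. A value at $t_j$ without the superscript $+$ is the value before the jump. The estimate is $\hat x=(z+Z\hat r,\hat r)$.

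The observer is started at a sampling time $t_{j_0}$ from an arbitrary guess $\hat x_0=(\hat\xi_0,\vect\hat R_0)$, with
\[
z=\hat\xi_0,\quad Z=0,\quad S=I_k,\quad \hat\Lambda=\Lambda(\hat R_0),\quad\hat R=\hat R_0,\quad\eta=0 .
\]
For attitude estimation, the first stage is absent, $\bar y_j=y_j$ and $H_j=D_j$.

Introduce the error $\varepsilon=\xi-z-Zr$. From \eqref{eq:R}--\eqref{eq:y} and \eqref{eq:observer}, we obtain
\begin{align}
\dot\varepsilon&=F\varepsilon+d_\xi-Z\vect(Rd_\omega^\times),&
\varepsilon^+&=(I_k-K_jC_j)\varepsilon-K_jd_j,\label{eq:eps}\\
\bar y_j&=H_jr(t_j)+C_j\varepsilon(t_j)+d_j .\label{eq:ybar}
\end{align}
Without disturbances, \eqref{eq:eps} is linear and independent of the attitude error. When $\varepsilon$ also vanishes, \eqref{eq:ybar} gives $N_j\phi(R)=0$, and hence $N_j\Lambda(R)=0$. The update of $\hat\Lambda$ is a normalized gradient step on this linear equation.

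\subsection{Global convergence}

Let $|d|_t$ be the supremum of the norms of all disturbances over $[t_{j_0},t]$. We are interested in the estimate
\begin{equation}\label{eq:iss}
|\hat x(t)-x(t)|\le\kappa\,e^{-\lambda(t-t_{j_0})}|\hat x_0-x(t_{j_0})|+\gamma|d|_t
\qquad\text{for all }j_0,\ \hat x_0\text{ and }t\ge t_{j_0}.
\end{equation}

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:1} and \ref{as:2} hold.
\begin{itemize}
\item[(i)] With $\cK=\cK_+$, the observer \eqref{eq:observer} satisfies \eqref{eq:iss} along every uniformly observable solution.
\item[(ii)] If the system is uniformly observable, then the observer with $\cK=\cK_0$ satisfies \eqref{eq:iss} along every solution.
\end{itemize}
The constants $\kappa,\lambda,\gamma>0$ depend only on $n,\mu,\theta$, the dimensions, and the bounds in the two assumptions.
\end{thm}
\begin{proof} See Appendix~\ref{app:main}. \end{proof}

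\begin{rem}
The observer does not use $n$ or $\mu$, and $\xi$ need not be bounded. No initial attitude is excluded. This does not contradict the topological obstruction for smooth observers on $SO(3)$, because the choices of $R^\natural$ and $\Log$ are discontinuous.
\end{rem}

\begin{rem}
For attitude estimation, the Gramian of the embedding in $\R^9$ is
\[
W_j=\sum_{i=j}^{j+n-1}\Psi(t_i,t_j)\T D_i\T D_i\Psi(t_i,t_j).
\]
By \eqref{eq:ess}, the system is uniformly observable if and only if, for some $n$ and $\mu>0$,
\begin{equation}\label{eq:test}
(\vect E)\T W_j\vect E\ge\mu\|E\|^2\qquad\text{for all $j$ and all essential }E .
\end{equation}
The linear embedding requires this inequality for all $E\in\R^{3\times3}$. Lemma~\ref{lem:bound}(ii) shows that, for noise-free data, \eqref{eq:test} already makes the $34$-dimensional linear system for $\Lambda$ uniformly observable in the classical sense.
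\end{rem}

\begin{rem}
Continuous outputs $y(s)=C(s)\xi+D(s)r$, with $C$ and $D$ bounded, reduce to \eqref{eq:y}. On $(t_{j-1},t_j]$, a nominal solution satisfies $y(s)=L(s)x(t_j)+y^0(s)$ with $L$ and $y^0$ known. Put $O_j=\int L\T L\,ds$ and
\[
y_j=(O_j^{1/2})^\dagger\int L\T(y-y^0)\,ds=O_j^{1/2}x(t_j),
\]
where $\dagger$ denotes the pseudoinverse. Then $|y_j'-y_j|^2=\int|y'-y|^2ds$ for nominal solutions, so no observability is lost. A perturbation of $y$ changes $y_j$ by at most its $L^2$ norm.
\end{rem}

\subsection{Necessity of uniform observability}

By an \emph{observer} we now mean any causal rule that maps $j_0$, a guess $\hat x_0$ and data $(y_j)_{j\ge j_0}$ to an estimate $\hat x(t)$. It may have unlimited memory. We call it \emph{consistent} if it reproduces each nominal solution from the exact initial state and noise-free data. The observer \eqref{eq:observer} is consistent, since $\varepsilon=0$, $\hat\Lambda=\Lambda(R)$, $\hat R=R$ and $\eta=0$ persist in that situation.

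\begin{thm}\label{thm:nec}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and let $x$ be a nominal solution. Suppose that some consistent observer satisfies \eqref{eq:iss} along $x$ for every measurement noise $(d_j)$. Then $x$ is uniformly observable. If this holds for all nominal solutions with the same constants, then the system is uniformly observable.
\end{thm}
\begin{proof} See Appendix~\ref{app:nec}. \end{proof}

Thus, along a nominal solution, \eqref{eq:observer} with $\cK=\cK_+$ achieves \eqref{eq:iss} whenever any consistent observer does.

\section{Minimal Sensor Configurations}\label{sec:count}

Consider a fixed measurement $y=Dr$ with $D\in\R^{m\times9}$. We say that $D$ \emph{determines} $R$ if $D\T D$ separates $R$ with some positive margin. For a body at rest, this is exactly uniform observability of the solution. By \eqref{eq:ess} and compactness, the following are equivalent:
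\begin{itemize}
\item $D$ is injective on $SO(3)$;
\item $D\vect E\ne0$ for every nonzero essential matrix $E$;
\item $D$ determines all attitudes with a common margin.
\end{itemize}
In that case Theorem~\ref{thm:main}(ii) applies with $n=1$, for every $\omega$. A sensor pair $(a,b)$ contributes the measurement $b\T Ra$.

\begin{thm}\label{thm:count}
\leavevmode
\begin{itemize}
\item[(i)] If $m\le3$, then $D$ determines no attitude.
\item[(ii)] If $m=4$, then $D$ is not injective on $SO(3)$. However, almost every choice of four sensor pairs determines almost every attitude.
\item[(iii)] The five sensor pairs
\[
(e_1,\,e_1-2e_2),\quad(e_2,\,e_1+2e_2),\quad(e_1+e_2,\,e_2-e_3),\quad(e_1-e_2,\,e_2+e_3),\quad(e_3,\,e_3)
\]
determine every attitude. So do all five-tuples sufficiently close to them.
\item[(iv)] Almost every choice of six sensor pairs determines every attitude.
\end{itemize}
\end{thm}
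\begin{proof} See Appendix~\ref{app:count}. \end{proof}

\begin{rem}
Three static measurements suffice for local estimation \citep{melis2026a}. By (i) and Theorem~\ref{thm:nec}, no consistent observer can turn this into \eqref{eq:iss}. The equations $b_i\T Ea_i=0$ are the epipolar constraints of two-view geometry. Hence five sensors determine every attitude exactly when the associated five-point problem has no real solution. Such instances are known in computer vision, and \citet{agarwal2017} study the existence of real solutions. The instance in (iii) can be checked by hand. Part (iv) is a standard dimension count; compare \citet{wangxu2019}.
\end{rem}

\begin{rem}
With five sensors, first moments do not suffice, even if the estimate is confined to the convex hull of $SO(3)$. Indeed, $qq\T\mapsto\cR(q)$ extends to a linear map that identifies the traceless symmetric $4\times4$ matrices with $\R^{3\times3}$. It also identifies the positive semidefinite matrices of trace one with the convex hull. A space of real symmetric $4\times4$ matrices whose nonzero elements are invertible has dimension at most three \citep{adams1965}. So $\ker D$ contains a nonzero singular traceless matrix. Up to a factor, this matrix is $qq\T-Y$ with $|q|=1$, $Y\succeq0$ and $\operatorname{tr}Y=1$. Thus some rotation has the same outputs as a different point of the convex hull.
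\end{rem}

\begin{rem}
A unitary qubit channel acts on Bloch vectors by a rotation, and every expectation value is affine in that rotation. \citet{gutoski2014} identify such a channel among all unitary ones with six observables. Theorem~\ref{thm:count} shows that five suffice and that five is optimal.
\end{rem}

\section{Conclusion}

For attitude estimation and aided inertial navigation with measurements of the form \eqref{eq:y}, uniform observability is necessary and sufficient for robust global exponential estimation. One hybrid observer, which solves no nonconvex problem other than a $3\times3$ nearest-rotation problem, attains this limit. Five is the least number of fixed scalar sensors that determine every attitude. The results do not include the estimation of a gyro bias, which enters \eqref{eq:iss} only as a disturbance. Nor do they cover combinations of inertial-frame and body-frame aiding that fall outside \eqref{eq:xi}--\eqref{eq:y}. The convergence rate is obtained by compactness and is not explicit, and we have not evaluated the observer numerically.

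\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lem:bound}}\label{app:lift}

Let $\cP_d$ be the space of real forms of degree $d$ in $q\in\R^4$. Fix a unit vector $q_*$, let $\delta$ denote evaluation at $q_*$, and put $\cQ=\{h\in\cP_2:h(q_*)=0\}$. Call a subspace $\cJ\subset\cQ$ \emph{regular} if the gradients of its elements at $q_*$ span $q_*^\perp$. A zero of $\cJ$ means a common projective zero of its elements.

We use the following classical facts \citep{eisenbud1996}. Suppose that three complex quadrics $f_1,f_2,f_3$ meet transversally in $\mathbb CP^3$. Then they have eight common zeros, with fixed representatives $\zeta_0,\dots,\zeta_7$, and:
\begin{itemize}
\item[(F1)] every form vanishing at the eight points lies in the ideal $(f_1,f_2,f_3)$;
\item[(F2)] (Cayley--Bacharach) the vectors $(g(\zeta_i))_{i=0}^7$, with $g$ a quadric, fill a hyperplane $\sum_ic_ig(\zeta_i)=0$ in which every $c_i$ is nonzero.
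\end{itemize}

\begin{lem}\label{lem:parity}
If $\cJ$ is regular and $q_*$ is its only real zero, then $\dim\cJ\ge4$.
\end{lem}
\begin{proof}
Regularity gives $\dim\cJ\ge3$. If equality held, a basis of $\cJ$, evaluated on unit vectors, would define a smooth map $\R P^3\to\R^3$ for which $0$ is a regular value with exactly one preimage. This map is not onto, so its degree modulo two is zero, a contradiction.
\end{proof}

The proof of part (b) below adapts the extreme-ray argument that \citet{blekherman2012} used for sums of squares.

\begin{lem}\label{lem:alg}
Let $\cJ$ be regular, and let $L$ be a linear functional on $\cP_4$ with $L(fg)=0$ for all $f\in\cJ$ and $g\in\cP_2$. Then $L\in\R\delta$ in each of these cases:
\begin{itemize}
\item[(a)] $q_*$ is the only complex zero of $\cJ$;
\item[(b)] $q_*$ is the only real zero of $\cJ$, and $L(h^2)\ge0$ for all $h\in\cQ$.
\end{itemize}
\end{lem}
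\begin{proof}
Functionals are extended $\mathbb C$-linearly where needed.

(a) Take generic $f_1,f_2,f_3$ in the complexification of $\cJ$. They meet transversally at $q_*$ by regularity, and elsewhere by Bertini's theorem. Let $\zeta_0=q_*,\zeta_1,\dots,\zeta_7$ be their zeros. None of $\zeta_1,\dots,\zeta_7$ is a zero of $\cJ$, so some $f_4\in\cJ$ is nonzero at all seven of them.

By (F1), $L(h)=\sum_{i=0}^7\alpha_ih(\zeta_i)$ for some $\alpha_i\in\mathbb C$. Since $L(f_4g)=0$ for every quadric $g$, (F2) shows that $(\alpha_if_4(\zeta_i))_{i=0}^7$ is a multiple of $(c_i)_{i=0}^7$. Its entry with $i=0$ vanishes and $c_0\neq0$, so the whole vector is zero. Hence $\alpha_1=\dots=\alpha_7=0$.

(b) Choose coordinates $q=(s,w)$ with $q_*=(1,0)$. The products of two elements of $\cQ$ span the quartic monomials of degree at least two in $w$. The remaining monomials are $s^4$ and $s^3w_i$.

Let $\mathcal L$ be the space of functionals that vanish on $\cJ\cP_2$, taken modulo $\R\delta$. For $L\in\mathcal L$, define the bilinear form $B_L(h,h')=L(hh')$ on $\cQ$. The map $L\mapsto B_L$ is injective. Indeed, by regularity $\cJ$ contains, for each $i$, a form $f=sw_i+(\text{a quadric in }w)$. If $B_L=0$, then $L(s^2f)=0$ gives $L(s^3w_i)=0$, so $L\in\R\delta$.

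Therefore $\{L\in\mathcal L:B_L\succeq0\}$ is a closed pointed cone. We must show that it is $\{0\}$. Otherwise, let $L\neq0$ span an extreme ray, and let $\cJ'=\ker B_L$. Then $\cJ\subset\cJ'$, so $\cJ'$ is regular. Moreover,
\begin{equation}\label{eq:extreme}
L'\in\mathcal L,\quad \cJ'\subset\ker B_{L'}\quad\Longrightarrow\quad L'\in\R L,
\end{equation}
because $L\pm\tau L'$ belong to the cone for small $\tau>0$.

Suppose that $\cJ'$ has a complex zero $\zeta$ other than $q_*$. It is not real, since $\cJ\subset\cJ'$. The real and imaginary parts of evaluation at $\zeta$ both satisfy the premise of \eqref{eq:extreme}. They are independent modulo $\delta$, because the three distinct points $q_*,\zeta,\bar\zeta$ impose independent conditions on quartics. This contradicts \eqref{eq:extreme}. Hence $q_*$ is the only complex zero of $\cJ'$.

If $\dim\cJ'\le4$, then $\cJ'=\cJ$ by Lemma~\ref{lem:parity}. Part (a) then gives $L=0$ in $\mathcal L$, a contradiction.

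It remains to exclude $\dim\cJ'\ge5$. Choose $f_1,\dots,f_4$ and $\zeta_0,\dots,\zeta_7$ as in (a), now for $\cJ'$. The gradients of $f_1,f_2,f_3$ at $q_*$ are independent. We can therefore change the three values $L(s^3w_i)$ to obtain a complex functional $\tilde L$ with $\tilde L(s^2f_l)=0$ for $l=1,2,3$. This change does not affect $B_L$. Since $\cP_2=\cQ+\R s^2$, the functional $\tilde L$ vanishes on $f_l\cP_2$ for $l=1,2,3$. By (F1), $\tilde L(h)=\sum_{i=0}^7\alpha_ih(\zeta_i)$. For $f\in\cJ'$ and $h\in\cQ$, we then have
\[
0=B_L(f,h)=\sum_{i=1}^7\alpha_if(\zeta_i)h(\zeta_i).
\]
By (F2), the vector $(\alpha_if(\zeta_i))_{i=1}^7$ is a multiple of $(c_i)_{i=1}^7$ for every $f\in\cJ'$.

Since $B_L\ne0$, some $\alpha_i$ with $i\ge1$ is nonzero. Taking $f=f_4$ shows that $\alpha_1,\dots,\alpha_7$ are all nonzero. Consequently, the values at the eight points of the elements of $\cJ'$ span a complex space of dimension one. By (F1), the quadrics vanishing at these points are spanned by $f_1,f_2,f_3$. Thus $\dim\cJ'\le4$, a contradiction.
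\end{proof}

We now prove Lemma~\ref{lem:bound}. Let $R=\cR(q_*)$, and let $\cJ$ be spanned by the nine components of
\begin{equation}\label{eq:J}
W\big(\vect\cR(q)-(q\T q)\,r\big).
\end{equation}
By \eqref{eq:sep}, $q_*$ is the only real zero of $\cJ$. Letting $R'\to R$ in \eqref{eq:sep} shows that $W$ annihilates no nonzero tangent vector at $R$. Hence $\cJ$ is regular.

In case (ii), $q_*$ is also the only complex zero. To see this, suppose that $\zeta=\alpha+\mathrm i\beta$ is a nonreal zero. Multiply it by a phase so that $\zeta\T\zeta$ is real. Then $\alpha$ and $\beta$ are orthogonal and nonzero. Let $\cR(\cdot,\cdot)$ be the symmetric bilinear map associated with $\cR$. The imaginary part of \eqref{eq:J} at $\zeta$ gives $W\vect\cR(\alpha,\beta)=0$. The vectors
\[
q_\pm=\tfrac1{\sqrt2}\big(\alpha/|\alpha|\pm\beta/|\beta|\big)
\]
are orthonormal, so they represent distinct rotations. Their difference $\cR(q_+)-\cR(q_-)$ is a multiple of $\cR(\alpha,\beta)$, and is therefore annihilated by $W$. This contradicts the hypothesis of case (ii).

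Identify $h\in\R^{10}$ with the quadric $h\T(q\T q,\vect\cR(q))$. This is an isomorphism onto $\cP_2$, and it maps $\phi(R)^\perp$ onto $\cQ$. Write $U\in\cV$ as $\sum_l\beta_l\Lambda(\cR(q_l))$ with $|q_l|=1$ and $\sum_l\beta_l=0$. The functional $L(g)=\sum_l\beta_lg(q_l)$ satisfies $L(hh')=h\T Uh'$. If the left side of \eqref{eq:bound} is zero, then $L$ vanishes on $\cJ\cP_2$.

In case (ii), Lemma~\ref{lem:alg}(a) now gives $L\in\R\delta$. In case (i), Lemma~\ref{lem:alg}(b) gives the same conclusion for every $U\in\cV$ such that
\begin{equation}\label{eq:cone}
h\T Uh\ge0\qquad\text{for all }h\perp\phi(R).
\end{equation}
This cone contains $\cK_+-\Lambda(R)$. Since $L((q\T q)^2)=\sum_l\beta_l=0$, we get $L=0$, and so $U=0$.

Finally, consider the triples $(W,R,U)$ with $0\preceq W\preceq\bar\mu I_9$, $U\in\cV$ and $\|U\|=1$. Those satisfying \eqref{eq:sep} and \eqref{eq:cone} form a compact set. So do those for which \eqref{eq:sep} holds at every rotation. The left side of \eqref{eq:bound} is continuous and positive on both sets, so it is bounded below by some $c_*>0$. Homogeneity in $U$ gives \eqref{eq:bound}. \qed

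\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Below, $c$ denotes positive constants that depend only on the quantities listed in the theorem. Steps 1 and 2 are immediate when $\xi$ is absent.

\medskip\noindent\emph{Step 1: the first stage.}
Apply \eqref{eq:obs} to two solutions with the same attitude. This gives, for every $j$,
\begin{equation}\label{eq:gram}
\sum_{i=j}^{j+n-1}\Phi(t_i,t_j)\T C_i\T C_i\Phi(t_i,t_j)\succeq\mu I_k .
\end{equation}
The matrix $S$ is given by
\[
S(t)=e^{-\theta(t-t_{j_0})}\Phi(t_{j_0},t)\T\Phi(t_{j_0},t)+\sum_{t_{j_0}\le t_i<t}e^{-\theta(t-t_i)}\Phi(t_i,t)\T C_i\T C_i\Phi(t_i,t).
\]
The polynomial bound on $\Phi$ and $T_m>0$ give a uniform upper bound on $S$. A uniform positive lower bound follows from the first term until $n$ samples have been received, and from the last $n$ terms and \eqref{eq:gram} afterwards. Here we use that $F$ is bounded and that the relevant intervals have length at most $nT_M$. In particular, the gains $K_j$ are bounded.

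Along the unforced version of \eqref{eq:eps}, the function $V=\varepsilon\T S\varepsilon$ satisfies $\dot V=-\theta V$. At jumps, $\varepsilon^+=(S^+)^{-1}S\varepsilon$, so $V^+=\varepsilon\T S(S^+)^{-1}S\varepsilon\le V$. The unforced system is therefore uniformly exponentially stable with rate $\theta/2$.

The matrix $\tilde Z=Z\Psi$, with $\Psi=\Psi(t,t_{j_0})$, obeys the same system with bounded inputs:
\[
\dot{\tilde Z}=F\tilde Z+G\Psi,\qquad \tilde Z^+=(I_k-K_jC_j)\tilde Z-K_jD_j\Psi .
\]
Since $\Psi$ is orthogonal, variation of constants gives $\|Z\|\le c$ and $\|H_j\|\le c$. Applied to \eqref{eq:eps}, it then gives
\begin{equation}\label{eq:epsb}
|\varepsilon(t)|\le ce^{-\theta(t-t_{j_0})/2}|\varepsilon(t_{j_0})|+c|d|_t .
\end{equation}

\medskip\noindent\emph{Step 2: the first stage preserves observability of the attitude.}
Fix $j\ge j_0$, and put
\[
\Psi_i=\Psi(t_i,t_j),\qquad W=\sum_{i=j}^{j+n-1}\Psi_i\T H_i\T H_i\Psi_i\preceq cI_9 .
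\]
Let $R$ be $(n,\mu)$-observable at $t_j$, let $R'$ be arbitrary, and set $\Delta(t)=\Psi(t,t_j)(r'-r)$. Consider two nominal solutions with attitudes $R$ and $R'$ at $t_j$, chosen so that $\xi'(t_j)-\xi(t_j)=Z(t_j)\Delta(t_j)$. The variable $\chi=\xi'-\xi-Z\Delta$ satisfies
\[
\chi(t_j)=0,\qquad\dot\chi=F\chi,\qquad\chi^+=\chi+K_iH_i\Delta(t_i),
\]
and $y_i'-y_i=H_i\Delta(t_i)+C_i\chi(t_i)$. All coefficients are bounded, so
\[
\mu|r'-r|^2\le\sum_{i=j}^{j+n-1}|y_i'-y_i|^2\le c\sum_{i=j}^{j+n-1}|H_i\Delta(t_i)|^2=c\,(r'-r)\T W(r'-r).
\]
Thus $W$ separates $R$ with margin $\mu/c$. In case (i), this applies to $R=R(t_j)$. In case (ii), it applies to every rotation.

\medskip\noindent\emph{Step 3: contraction of the second stage for exact data.}
Let $R^\circ(t)$ be the nominal attitude with $R^\circ(t_j)=R(t_j)$, and put $N_i^\circ=H_i\begin{bmatrix}-r^\circ(t_i)&I_9\end{bmatrix}$. Run the second stage on $[t_j,t_{j+n}]$ from $\hat\Lambda(t_j)$, with $N_i^\circ$ in place of $N_i$. Call the result $\Lambda^\circ(t)$.

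The flow acts by conjugation with the orthogonal matrix $\diag(1,\Psi(t,t_j))$. This conjugation permutes the matrices $\Lambda(R)$. Hence it preserves $\cK$ and commutes with $\Pi_\cK$. Undoing it turns the iteration into
\[
\Lambda_{i+1}=\Pi_\cK(\Lambda_i-M_i\Lambda_i),\qquad
M_i=M\big(H_i\Psi_i\begin{bmatrix}-r(t_j)&I_9\end{bmatrix}\big),\qquad\Lambda_j=\hat\Lambda(t_j).
\]
We have $0\preceq M_i\preceq I$ and $M_i\Lambda(R(t_j))=0$. Put $U_i=\Lambda_i-\Lambda(R(t_j))$ and $\sigma_i=\|M_i^{1/2}U_i\|$. The projection is nonexpansive and fixes both $\Lambda_i$ and $\Lambda(R(t_j))$. Together with $(I-M_i)^2\preceq I-M_i$, this yields
\[
\|U_{i+1}\|^2\le\|U_i\|^2-\sigma_i^2,\qquad\|U_{i+1}-U_i\|\le\|M_iU_i\|\le\sigma_i .
\]
It follows that $\|M_i^{1/2}U_j\|\le\sum_{l=j}^{i}\sigma_l$. Summing over $i=j,\dots,j+n-1$, and using the bound on $H_i$, we get
\[
n^2\sum_i\sigma_i^2\ \ge\ \sum_i\|M_i^{1/2}U_j\|^2\ \ge\ \frac1c\,\big\|W^{1/2}\begin{bmatrix}-r(t_j)&I_9\end{bmatrix}U_j\big\|^2\ \ge\ \frac{c_*^2}{c}\|U_j\|^2 .
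\]
The last inequality follows from Step 2 and from the case of Lemma~\ref{lem:bound} that matches the choice of $\cK$. Therefore $\|U_{j+n}\|\le\rho\|U_j\|$ for a constant $\rho<1$ independent of $j$ and $j_0$.

\medskip\noindent\emph{Step 4: the second stage with disturbances.}
On $[t_j,t_{j+n}]$, we have $|r(t)-r^\circ(t)|\le c|d|_t$. By \eqref{eq:ybar},
\[
\|N_i-N_i^\circ\|\le c\big(|\varepsilon(t_i)|+|d|_{t_i}\big).
\]
The derivative of $M$ at $N$ has norm at most
\[
\frac{2\|N\|}{1+\|N\|^2}+\frac{2\|N\|^3}{(1+\|N\|^2)^2}\le2 .
\]
Since $\|\hat\Lambda\|\le4$, replacing $N_i$ by $N_i^\circ$ changes one update by at most $8\|N_i-N_i^\circ\|$. The flow and the updates with $N_i^\circ$ are nonexpansive. Hence $\|\hat\Lambda(t)-\Lambda^\circ(t)\|$ is at most the sum of these changes up to time $t$.

Let $\tilde\Lambda=\hat\Lambda-\Lambda(R)$. Using Step 3 and $\|\Lambda(R)-\Lambda(R')\|\le4|r-r'|$, we obtain
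\[
\|\tilde\Lambda(t_{j+n})\|\le\rho\|\tilde\Lambda(t_j)\|+c\max_{j\le i<j+n}|\varepsilon(t_i)|+c|d|_{t_{j+n}} .
\]
At intermediate times $t$, the same bound holds with $\rho$ replaced by $1$ and with only the samples and disturbances up to $t$.

Let $\Delta_0=|\hat x_0-x(t_{j_0})|$. The initialization gives $|\varepsilon(t_{j_0})|\le\Delta_0$ and $\|\tilde\Lambda(t_{j_0})\|\le4\Delta_0$. Iterating over consecutive windows and using \eqref{eq:epsb}, we find $\lambda_1>0$ such that
\begin{equation}\label{eq:Lamb}
\|\tilde\Lambda(t)\|\le ce^{-\lambda_1(t-t_{j_0})}\Delta_0+c|d|_t ,
\end{equation}
both before and after jumps.

\medskip\noindent\emph{Step 5: the third stage.}
The first column of $\hat\Lambda^+$ stores a matrix within distance $\|\tilde\Lambda^+\|$ of $R(t_j)$. Since $R^\natural$ is a rotation nearest to that matrix, $\|R^\natural-R(t_j)\|\le2\|\tilde\Lambda^+\|$. Hence $\beta_j:=\vartheta(R^\natural,R(t_j))\le c\|\tilde\Lambda^+\|$.

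Let $\dot\Theta=\Theta\omega^\times$ with $\Theta(t_j)=I_3$. For $t\in[t_j,t_{j+1}]$,
\[
\hat R(t)=\exp\big((t-t_j)(\eta^+)^\times\big)\hat R(t_j)\Theta(t),\qquad
R^\natural\Theta(t)=\exp\big(T_M(\eta^+)^\times\big)\hat R(t_j)\Theta(t).
\]
The angle between these two rotations is $\big(1-\frac{t-t_j}{T_M}\big)\vartheta(\hat R(t_j),R^\natural)$. Also, $\vartheta(R^\natural\Theta(t),R(t))\le\beta_j+T_M|d|_t$. Writing $\tilde\vartheta=\vartheta(\hat R,R)$, the triangle inequality gives
\[
\tilde\vartheta(t)\le\Big(1-\frac{t-t_j}{T_M}\Big)\tilde\vartheta(t_j)+2\beta_j+T_M|d|_t .
\]
At $t=t_{j+1}$, the first factor is at most $1-T_m/T_M<1$. Together with \eqref{eq:Lamb} and $\tilde\vartheta(t_{j_0})\le c\Delta_0$, this gives a bound of the form \eqref{eq:iss} for $|\hat r-r|$.

Finally, $\xi-(z+Z\hat r)=\varepsilon+Z(r-\hat r)$, and $Z$ is bounded. With \eqref{eq:epsb}, this proves \eqref{eq:iss}. \qed

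\section{Proof of Theorem \ref{thm:nec}}\label{app:nec}

We use the standard argument that relates robust observers to detectability \citep{sontag1997}. Fix $j$, and let $x'$ be any nominal solution. Start the observer at $t_j$ from $x'(t_j)$, and feed it the outputs $y'$. By consistency, it returns $x'$. The same data are measurements of $x$ with noise $d_i=y_i'-y_i$. With $\tilde x=x'-x$ and $t=t_{j+n-1}$, \eqref{eq:iss} therefore gives
\[
|\tilde x(t)|\le\kappa e^{-\lambda(n-1)T_m}|\tilde x(t_j)|+\gamma\max_{j\le i<j+n}|y_i'-y_i| .
\]

The norm of $\tilde r=r'-r$ is constant, and $\tilde\xi=\xi'-\xi$ satisfies
\[
\tilde\xi(t_j)=\Phi(t_j,t)\tilde\xi(t)-\int_{t_j}^t\Phi(t_j,s)G(s)\tilde r(s)\,ds .
\]
By Assumption~\ref{as:2}, $|\tilde x(t_j)|\le c(1+nT_M)^{\nu+1}|\tilde x(t)|$ with $c$ independent of $j$ and $n$. Choose $n$ so large that
\[
c\kappa(1+nT_M)^{\nu+1}e^{-\lambda(n-1)T_m}\le\tfrac12 .
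\]
Then \eqref{eq:obs} holds for the pair $x,x'$ with $\mu=\big(2c\gamma(1+nT_M)^{\nu+1}\big)^{-2}$.

Both sides of \eqref{eq:obs} depend only on the two attitudes at $t_j$ and on $\tilde\xi(t_j)$. Hence $R(t_j)$ is $(n,\mu)$-observable at $t_j$. The numbers $n$ and $\mu$ depend only on $\kappa,\lambda,\gamma$ and the bounds in the assumptions, which gives the second claim. \qed

\section{Proof of Theorem \ref{thm:count}}\label{app:count}

(i) Suppose that $D$ determines $R$. The space $\cJ$ defined by \eqref{eq:J} with $W=D\T D$ is regular and has only one real zero. By Lemma~\ref{lem:parity}, $m\ge\dim\cJ\ge4$.

\medskip\noindent
(ii) If $D$ is injective on $SO(3)$, then it annihilates no nonzero tangent vector, by \eqref{eq:ess}. It is thus a smooth embedding of $\R P^3$ in $\R^m$. If a closed orientable three-manifold embeds smoothly in $\R^4$, then the torsion of its first homology group has the form $A\oplus A$ \citep{hantzsche1938}. Since $H_1(\R P^3)=\mathbb Z/2$, we must have $m\ge5$.

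For the second claim, consider the quadratic form $U\mapsto\|D\begin{bmatrix}-r&I_9\end{bmatrix}U\|^2$ on $\cV$. If it is positive definite, then $D$ determines $R$. Indeed, for $U=\Lambda(R')-\Lambda(R)$ its value is $4|D(r'-r)|^2$, while $\|U\|\ge|r'-r|$. The determinant of this form is an analytic function of the four pairs and of $R$, on a connected manifold. By Fubini's theorem, it suffices to find one point where the determinant is nonzero.

Take $R=I_3$ and the pairs $(e_2,e_1)$, $(e_3,e_2)$, $(e_1,e_3)$ and $(e_1+e_2,e_1+e_2)$. The space $\cJ$ is then spanned by
\[
w_1w_2-sw_3,\qquad w_2w_3-sw_1,\qquad w_3w_1-sw_2,\qquad (w_1-w_2)^2+2w_3^2 ,
\]
and is regular. The complex zeros of the first three quadrics are $(1,0)$, the three points $(0,e_i)$, and the four points $(1,w)$ with $w_i=\pm1$ and $w_1w_2w_3=1$. The fourth quadric vanishes only at the first of these. By Lemma~\ref{lem:alg}(a) and the identification of $U$ with a functional in Appendix~\ref{app:lift}, the form is positive definite.

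\medskip\noindent
(iii) The five equations $b_i\T Ea_i=0$ hold exactly when
\[
E=\begin{bmatrix}2\alpha&2\beta&\gamma_1\\ \alpha&-\beta&\gamma_2\\ -\beta&\alpha&0\end{bmatrix}
\]
for some real $\alpha,\beta,\gamma_1,\gamma_2$. Suppose that $E$ is essential and nonzero. Then it has rank two, so $\varrho=\alpha^2+\beta^2>0$. Moreover, $EE\T=|\tau|^2I_3-\tau\tau\T$ for some $\tau\in\R^3$. Comparing the entries $(1,1)$, $(3,3)$, $(1,3)$ and $(2,3)$ gives
\[
\tau_2^2+\tau_3^2=4\varrho+\gamma_1^2,\qquad\tau_1^2+\tau_2^2=\varrho,\qquad\tau_1\tau_3=0,\qquad\tau_2\tau_3=2\alpha\beta .
\]
The first two equations give $\tau_3^2\ge3\varrho>0$. Hence $\tau_1=0$ and $\tau_2^2=\varrho$. But then
\[
3\varrho^2\le\tau_2^2\tau_3^2=4\alpha^2\beta^2\le\varrho^2,
\]
which is impossible. So no nonzero essential matrix is annihilated. This property persists under small changes of the pairs, because the essential matrices of norm one form a compact set.

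\medskip\noindent
(iv) We may normalize all $a_i$ and $b_i$. The essential matrices of norm one form a semialgebraic set of dimension at most five. For each of them, the unit pairs with $b\T Ea=0$ form a set of dimension at most three. The six-tuples that annihilate some nonzero essential matrix therefore form a semialgebraic set of dimension at most $5+6\cdot3=23$. This set has measure zero in the $24$-dimensional space of all six-tuples. \qed

\end{document}
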